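\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Lyu}{\mathrm{L}'}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\fsl}{\mathfrak{sl}}

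\begin{document}

\title[Kernels of Non-Semisimple Quantum Representations]{Jordan Blocks and Kernels of Non-Semisimple Quantum Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Renzi, Gainutdinov, Geer, Patureau-Mirand, and Runkel showed that Dehn twists have infinite order in the mapping class group representations of the small quantum group of $\fsl_2$. We prove that, for every non-semisimple modular category in characteristic zero, every non-trivial multitwist of a closed surface acts with infinite order, and every element of the kernel acts on homology by $\pm\id$. We also determine the largest Jordan block of each Dehn twist. The proof goes through a factorization of the genus one representation conjectured by Feigin, Gainutdinov, Semikhatov, and Tipunin. Finally, we show that faithfulness can still fail: for the small quantum group of $\fsl_2$ at a third root of unity, the kernel contains a non-abelian free group in every genus $g \geq 3$.
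\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The purpose of this paper is to find out which mapping classes are detected by the projective representations attached to a non-semisimple modular category. We obtain restrictions on the kernel that need no assumption other than non-semisimplicity, and we show in a concrete example that they cannot be improved to faithfulness.

\subsection{Background}

Lyubashenko \cite{Ly} associated projective representations of mapping class groups with every modular category $\calC$, semisimple or not. De Renzi, Gainutdinov, Geer, Patureau-Mirand, and Runkel built a TQFT $\V$ from the same data \cite{DGGPR1}. For the closed surface $\Sigma_g$ of genus $g$, it gives a homomorphism
\[
 \rho_g : \Mod(\Sigma_g) \to \mathrm{PGL}(\V(\Sigma_g)).
\]
In \cite{DGGPR2} they proved that the dual of $\rho_g$ is equivalent to Lyubashenko's representation, so our results apply to both. They also proved that, for the small quantum group $\bar U_q\fsl_2$ at an odd root of unity, every essential Dehn twist acts with infinite order \cite[Prop.~5.1]{DGGPR2}. This never happens for semisimple $\calC$, by Vafa's theorem \cite{Va,AM,Et}. Together with similar phenomena for the unrolled quantum group \cite{BCGP}, it raised the hope that such representations might be faithful, see the discussion in \cite{DM}.

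The most general results we know of are due to M\"uller and Woike \cite{MW}. They showed that a non-separating Dehn twist has the same order as the ribbon twist $\theta$ of $\calC$, and they expressed the order of a separating one through the orders of $\theta$ on tensor powers of the canonical end. They also treated certain families of commuting twists, and gave criteria for the Johnson kernel and the Torelli group to act trivially. These results do not say for which categories the orders in question are infinite.

\subsection{Multitwists and kernels}

We work in characteristic zero. The twist $\theta$ is an invertible element of the finite-dimensional commutative algebra $\calZ := \End(\id_\calC)$. We write its Jordan decomposition as
\[
 \theta = \theta_s \exp(N),
\]
with $\theta_s$ semisimple and $N$ nilpotent, and we let $d \geq 0$ be the largest integer with $N^d \neq 0$. A \textit{non-trivial multitwist} is a product $\tau_{\gamma_1}^{n_1} \cdots \tau_{\gamma_k}^{n_k}$ of powers of Dehn twists along disjoint, pairwise non-isotopic, essential simple closed curves, with the $n_i$ not all zero. Our main result is the following.

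\begin{theorem}\label{T:main}
Let $\calC$ be a non-semisimple modular category over an algebraically closed field of characteristic zero. Then $d \geq 1$, and for every $g \geq 1$:
\begin{enumerate}
 \item For every essential simple closed curve $\gamma \subset \Sigma_g$, separating or not, the largest Jordan block of $\rho_g(\tau_\gamma)$ has size exactly $d+1$.
 \item The image of every non-trivial multitwist has a Jordan block of size at least $d+1$, and hence has infinite order.
 \item Every element of $\ker \rho_g$ acts on $H_1(\Sigma_g;\Z)$ by $\pm \id$. In particular, $\rho_1$ is faithful modulo the center of $\SL_2(\Z)$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
 \item Both hypotheses are needed. For semisimple $\calC$, all Dehn twists act with finite order. The same holds in characteristic $p$ for the Drinfeld double of a finite group of order divisible by $p$, which is not semisimple.
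 \item For $g \geq 2$, part (2) says that $\rho_g$ is injective on the group $\Z^{3g-3}$ generated by the twists of any pants decomposition. To our knowledge this is new even for $\bar U_q \fsl_2$, and so is part (3) for $g \geq 2$.
\end{enumerate}
\end{remark}

\subsection{Representations of the modular group}

Theorem~\ref{T:main} rests on a description of $\rho_1$. The dual of $\V(\Sigma_1)$ is identified with $\calZ$, and open Hopf links define an embedding $\Phi : \Gr \to \calZ$ of the linearized Grothendieck ring, see Sections~\ref{SS:torus} and~\ref{SS:blocks}.

\begin{theorem}\label{T:torus}
Let $\calC$ be a modular category over an algebraically closed field $\Bbbk$ of characteristic zero. The space $\V(\Sigma_1)$ carries an algebraic representation $\pi$ of $\SL_2(\Bbbk)$ and a projective representation $\sigma$ of $\SL_2(\Z)$ such that:
\begin{enumerate}
 \item The operators of $\sigma$ commute with those of $\pi$.
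 \item We have $\rho_1(f) = \sigma(f)\pi(f)$ for all $f \in \SL_2(\Z)$, and for a Dehn twist this is the multiplicative Jordan decomposition.
 \item The transposes of the operators of $\sigma$ preserve $\Phi(\Gr) \subset \calZ$.
\end{enumerate}
Consequently $\V(\Sigma_1) \cong \bigoplus_{j=0}^d \mathrm{Sym}^j(\Bbbk^2) \otimes U_j$, where the $U_j$ are projective representations on which Dehn twists are diagonalizable, and $U_d \neq 0$.
\end{theorem}

A decomposition of this shape was conjectured by Kerler for the small quantum group of $\fsl_2$ \cite{Ke1}. Feigin, Gainutdinov, Semikhatov, and Tipunin established (1)--(3) for the restricted quantum group of $\fsl_2$, and conjectured them for all factorizable ribbon quantum groups \cite[Thm.~1.3, Conj.~1.4]{FGST}. Theorem~\ref{T:torus} proves their conjecture, with $\sigma$ understood to be projective like $\rho_1$, and adds that the second factor is algebraic.

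\subsection{Failure of faithfulness}

After Theorem~\ref{T:main}, one may ask whether $\rho_g$ is always faithful modulo the center. The answer is negative already for the quantum group considered in \cite{DGGPR2}.

\begin{theorem}\label{T:unfaithful}
Let $\calC$ be the category of finite-dimensional $\bar U_q \fsl_2$-modules with $q = e^{2\pi i/3}$. For every $g \geq 3$, the kernel of $\rho_g$ contains a non-abelian free group.
\end{theorem}

The proof, given in Section~\ref{S:quantum}, is specific to this root of unity. We do not decide faithfulness for roots of higher order.

\subsection*{Conventions}

From now on $\Bbbk$ is algebraically closed of characteristic zero, and $\calC$ is a modular category over $\Bbbk$, that is, a finite ribbon category whose only transparent objects are direct sums of copies of $\one$. Manifolds are oriented. We write $\propto$ for equality up to a non-zero scalar.

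\section{The TQFT and the state space of the torus}\label{S:TQFT}

In this section we list the properties of $\V$ that will be used, and we derive from them a model for $\V(\Sigma_1)$.

\subsection{Algebraic notation}

Let $\Irr$ be a set of representatives of the simple objects, and let $P_X$ be the projective cover of $X \in \Irr$. Let $\mathrm t$ be the modified trace on projective objects, which is non-degenerate. We fix $\eta : \one \to P_\one$ and $\varepsilon : P_\one \to \one$ with $\mathrm t(\eta\varepsilon) = 1$. If $\calC$ is not semisimple, then $\varepsilon\eta = 0$. We denote the coend by $\calL$, its coproduct by $\Delta$, its integral by $\Lambda : \one \to \calL$, and the Drinfeld isomorphism onto the end by $D : \calL \to \calE$. See \cite[Sec.~2.1]{DGGPR2} for all of this.

The primitive idempotents $e_\beta$ of $\calZ$ are indexed by the \textit{blocks} $\beta$ of $\calC$. Each $e_\beta\calZ$ is local, and we let $\omega_\beta : \calZ \to \Bbbk$ be the corresponding character. For $X \in \Irr$, we write $X \in \beta$ if $\calZ$ acts on $X$ through $\omega_\beta$. In that case $z_{P_X} - \omega_\beta(z)$ is nilpotent for all $z \in \calZ$. Every block contains a simple object. We have $\theta_s = \sum_\beta \omega_\beta(\theta) e_\beta$, and both $\theta_s$ and $N$ are polynomials in $\theta$.

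Let $\Gr$ be the Grothendieck ring of $\calC$ tensored with $\Bbbk$. Frobenius--Perron dimensions of non-zero objects are positive algebraic numbers, invariant under duality \cite{EGNO}. After fixing an embedding $\bar{\mathbb Q} \subset \Bbbk$, they define a character $\FP : \Gr \to \Bbbk$.

\subsection{Properties of the TQFT}

Cobordisms contain bichrome graphs, whose blue edges are labeled by objects of $\calC$ and whose red edges are unlabeled. A graph is \textit{admissible} if one of its blue edges has a projective label. Lagrangians and signature defects only contribute non-zero scalars that do not depend on the graph, so we suppress them. Properties (T1)--(T4) below come from \cite[Sec.~3 \& 4]{DGGPR1} and \cite[Sec.~2.2, 2.3, 3.2 \& 3.3]{DGGPR2}.

\begin{enumerate}[label=(T\arabic*),leftmargin=*]
 \item The invariant $\Lyu(S^3,T)$ of an admissible graph is computed, up to a fixed non-zero factor, by cutting any projective edge, evaluating, and applying $\mathrm t$. Other closed manifolds are presented by red surgery links. To evaluate red components, one cuts them open, labels them by arbitrary objects, and applies the Reshetikhin--Turaev functor. The resulting dinatural family is factored through copies of $\calL$ and composed with copies of $\Lambda$.

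 \item The state space of a connected genus $g$ surface with points labeled $X_1,\dots,X_n$ is dual to $\calC(X_1 \otimes \dots \otimes X_n \otimes \calL^{\otimes g},\one)$. A vector is zero if and only if every cobordism to $\varnothing$ annihilates it. If some $X_i$ is projective, the surface is dualizable. As $\V$ is symmetric monoidal, gluing together the two ends of a cobordism $W$ from such a surface to itself then gives an invariant $\propto \operatorname{tr} \V(W)$.

 \item If $M$ is connected with boundary $\Sigma$, then $\V(\Sigma)$ is spanned by the vectors $[T]$ of admissible graphs $T \subset M$. Blue graphs suffice, since red components can be turned blue in the presence of a projective edge. Skein relations hold in every ball whose complement meets a projective edge.

 \item If a mapping class $f$ of $\partial M$ extends to a diffeomorphism $\tilde f$ of $M$, then $[T] \mapsto [\tilde f(T)]$ is a well-defined operator representing $f$. For the Dehn twist along the boundary of a disc, it inserts $\theta$ on the tensor product of the strands crossing the disc. A graph in $\Sigma \times I$ defines an operator on $\V(\Sigma)$, and conjugating by an operator representing $f$ moves this graph by $f \times \id$.
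\end{enumerate}

We also need \cite[Lem.~2.1]{GR}. It states that, for a dinatural family $\xi_X : X^* \otimes X \to Y$, the morphism $\xi_X \circ (\id \otimes f) \circ \mathrm{coev}$ is additive on short exact sequences of pairs $(X,f)$ with $f \in \End(X)$. By (T1) and (T2), this has the following consequence.

\begin{enumerate}[label=(T5),leftmargin=*]
 \item Suppose a graph contains a knot labeled by $X$, and the rest of the graph is admissible. Then its value depends linearly on the class of $X$ in $\Gr$. A single coupon $c\,\id_X + n$ on this knot, with $c \in \Bbbk$ and $n$ nilpotent, can be replaced by the factor $c$.
\end{enumerate}

\subsection{The torus}\label{SS:torus}

Let $\calH$ be the quotient of $\bigoplus_P \End(P)$, where $P$ runs over the projective objects, by the relations $fh = hf$. We write $[P,f]$ for the class of $f \in \End(P)$, and $[P]$ for $[P,\id]$. The algebra $\calZ$ acts on $\calH$, and is paired with it, by
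\[
 z[P,f] := [P,z_Pf], \qquad \langle z,[P,f] \rangle := \mathrm t(z_Pf).
\]
We view $\Sigma_1$ as the boundary of a solid torus with meridian $m$ and longitude $\ell$.

\begin{lemma}
This pairing identifies $\calH$ with $\calZ^*$. Sending $[P,f]$ to the core of the solid torus, labeled by $P$ and carrying the coupon $f$, defines an isomorphism $\calH \cong \V(\Sigma_1)$.
\end{lemma}

\begin{proof}
If $A$ is the endomorphism algebra of a projective generator, then $\calH = A/[A,A]$ and $\calZ$ is the center of $A$. Since $\mathrm t$ is a non-degenerate symmetric form on $A$, the center is the orthogonal complement of $[A,A]$. This proves the first claim.

The map to $\V(\Sigma_1)$ is well defined by (T3). It is onto: given an admissible blue graph, isotope a projective edge across a meridian disc, fuse the strands crossing this disc, and replace everything else by one coupon. Finally, $\dim \V(\Sigma_1) = \dim \calC(\calL,\one) = \dim \calZ$ by (T2).
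\end{proof}

In particular, each $\omega_\beta$ is an element of $\calH$, with $z\omega_\beta = \omega_\beta(z)\omega_\beta$. By (T1), the functional $\langle 1,\_ \rangle$ is proportional to the one given by the empty solid torus in which $\ell$ bounds a disc.

Orient $\ell$ like the core, orient $m$ arbitrarily, and let $s$ be the mapping class of order four taking $m$ to $\ell$. We fix an operator $S$ on $\calH$ representing $s$, and set
\[
 z^\vee := SzS^{-1} \in \End(\calH) \qquad \text{for } z \in \calZ.
\]
For $Y \in \calC$, let $\Phi(Y) \in \calZ$ be the natural endomorphism obtained by encircling a strand with a copy of $m$ labeled by $Y$. By (T5) this gives a linear map $\Phi : \Gr \to \calZ$. Finally, a \textit{decorated red knot} is a red knot carrying one bichrome coupon, whose $\calL$-labeled edge ends immediately on a coupon $\chi \in \calC(\calL,\one)$.

\begin{lemma}\label{L:torus}\leavevmode
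\begin{enumerate}[label=\textup{(\alph*)}]
 \item The operators $\theta$ and $\theta^\vee$ represent $\tau_m$ and $\tau_\ell$, and $\theta\theta^\vee\theta \propto S^{\pm 1}$.
 \item $S^2$ is proportional to the map $[P,f] \mapsto [P^*,f^*]$, and $S^{-1}NS = N^\vee$.
 \item $\Phi(Y)^\vee[P,f] = [P \otimes Y, f \otimes \id_Y]$ for all $Y \in \calC$.
 \item For every $z \in \calZ$, the operator $z^\vee$ is given by adding a decorated red copy of $\ell$ near the boundary.
 \item For all $z \in \calZ$ and $Y \in \Irr$, there is $c \in \Bbbk$ with $\langle \Phi(Y),z^\vee a \rangle = c \langle \Phi(Y),a \rangle$ for all $a \in \calH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) follow from (T4) and from $\tau_m\tau_\ell\tau_m = s^{\pm1}$. The class $s^2$ extends to the half-turn of the solid torus that reverses the core, which gives the first claim of (b). Since $\theta_{P^*} = (\theta_P)^*$, the operator $S^2$ commutes with $\theta$, hence with $N$. This gives the second claim.

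A suitably oriented red meridian decorated by $\chi$ evaluates to
\[
 D \circ (\id_\calL \otimes \chi) \circ \Delta \circ \Lambda \in \calC(\one,\calE) = \calZ.
\]
The map $D$ is invertible and the copairing $\Delta \circ \Lambda$ is non-degenerate \cite[Lem.~4.3]{DGGPR2}, so every $z \in \calZ$ arises in this way. Now (d) follows from (T4).

For (e), write $\langle \Phi(Y),z^\vee a \rangle = \langle 1,\Phi(Y)z^\vee a \rangle$ and consider the corresponding graph in $S^3$. There the red copy of $\ell$ is a meridian of the $Y$-labeled knot, so it acts on the simple object $Y$ by a scalar.
\end{proof}

\section{Blocks and the ribbon twist}

In this section we show that the Grothendieck ring separates the blocks of $\calC$. Combined with a vanishing property of $\Lyu$, this implies that $N \neq 0$ whenever $\calC$ is not semisimple.

\subsection{Blocks and the Grothendieck ring}\label{SS:blocks}

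Let $\calK \subset \calH$ be the span of the classes $[P]$. The classes $[P_X]$ for $X \in \Irr$ form a basis of $\calK$, as one sees by taking the trace of $f$ on $\calC(P,X)$. We write elements of $\calK$ as $\sum_X a(X)[P_X]$ with $a \in \Gr^*$. From Lemma~\ref{L:torus}(c) and $\calC(P \otimes Y,X) \cong \calC(P,X \otimes Y^*)$, we get
\begin{equation}\label{E:K}
 \Phi(Y)^\vee \sum_{X \in \Irr} a(X)[P_X] = \sum_{X \in \Irr} a(X \otimes Y^*)[P_X].
\end{equation}
By Lemma~\ref{L:torus}(c) the map $\Phi$ is an algebra homomorphism, and by \eqref{E:K} it is injective. Hence every character of $\Gr$ is of the form $\varphi_\beta := \omega_\beta \circ \Phi$.

Choose a block $\alpha$ with $\varphi_\alpha = \FP$, and fix a simple object $Q \in \alpha$. Then $\Phi(P_\one)_Q$ is a non-zero multiple of $\id_Q$ that factors through a projective object. So $Q$ is projective, and $\mathrm t(\id_Q) \neq 0$. The existence of simple projective objects is due to \cite{CW,GR}. What matters here is that this particular one has a positive character.

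\begin{proposition}\label{P:blocks}
Every $e_\beta$ belongs to $\Phi(\Gr)$. Moreover,
\[
 S^{-1}[Q^* \otimes Q] = \sum_\beta c_\beta \omega_\beta \qquad \text{with } c_\beta \neq 0 \text{ for all } \beta.
\]
\end{proposition}

\begin{proof}
Let $X \in \beta$ and $z \in \calZ$. The scalar $\langle z,\Phi(Q)[P_X] \rangle$ is the value of the Hopf link labeled by $Q$ and $P_X$, with the coupon $z_{P_X}$ on the second component. By (T5) we may replace this coupon by $\omega_\beta(z)$. Cutting the $Q$-labeled component then gives
\begin{equation}\label{E:Hopf}
 \Phi(Q)[P_X] = \mathrm t(\id_Q)\, \FP(P_X)\, \omega_\beta.
\end{equation}
Therefore $S\omega_\beta \propto \Phi(Q)^\vee S[P_X]$. The space $\calH$ is spanned by classes $[P,f]$ with $P$ indecomposable, and for these $\Phi(Q)^\vee[P,f]$ is a multiple of $[P \otimes Q]$, again by (T5). It follows that $S\omega_\beta \in \calK$.

Write $S\omega_\beta = \sum_X a(X)[P_X]$. We have $\Phi(Y)^\vee S\omega_\beta = \varphi_\beta(Y) S\omega_\beta$. Comparing the coefficients of $[P_\one]$ by means of \eqref{E:K}, we find $a(Y^*) = \varphi_\beta(Y)a(\one)$. Thus
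\begin{equation}\label{E:Somega}
 S\omega_\beta \propto \sum_{X \in \Irr} \varphi_\beta(X^*)[P_X].
\end{equation}
The vectors $S\omega_\beta$ are linearly independent, so the characters $\varphi_\beta$ are pairwise distinct. The subalgebra $\Phi(\Gr)$ then has as many primitive idempotents as $\calZ$, which proves the first claim.

Next, $[Q] = \mathrm t(\id_Q)\omega_\alpha$. Lemma~\ref{L:torus}(b) and \eqref{E:Somega} give
\[
 S^{-1}[Q^*] \propto S[Q] \propto \sum_{X \in \Irr} \FP(X)[P_X].
\]
By Lemma~\ref{L:torus}(c) and \eqref{E:Hopf}, we conclude that
\[
 S^{-1}[Q^* \otimes Q] = \Phi(Q)S^{-1}[Q^*] \propto \sum_\beta \Big( \sum_{X \in \beta} \FP(X)\,\FP(P_X) \Big) \omega_\beta.
\]
Each inner sum is a positive number.
\end{proof}

\subsection{A vanishing property}

Let $O$ be the graph made of one $P_\one$-labeled edge running from a coupon $\eta$ to a coupon $\varepsilon$. It is admissible, and $\Lyu(S^3,O) \neq 0$. The next lemma is a version, with blue graphs, of the vanishing of Hennings--Lyubashenko invariants found by Ohtsuki and Kerler \cite{Oh,Ke2}.

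\begin{lemma}\label{L:vanishing}
Suppose $\calC$ is not semisimple. If $M$ is a closed connected $3$-manifold with $b_1(M) > 0$, then $\Lyu(M,T \sqcup O) = 0$ for every closed blue graph $T \subset M$.
\end{lemma}

\begin{proof}
Choose a closed connected non-separating surface in $M$ that is transverse to $T$. Since $O$ is contractible, we can move it so that its edge crosses this surface exactly once. Cutting along the surface gives a cobordism $W$, and $\Lyu(M,T \sqcup O) \propto \operatorname{tr}\V(W)$ by (T2). The composite $W \circ W$ contains a complete copy of $O$, as well as other $P_\one$-labeled edges. This copy can therefore be replaced by the scalar $\varepsilon\eta = 0$. Hence $\V(W)^2 = 0$, and the trace vanishes.
\end{proof}

Let $o \in \calH$ be the vector of the solid torus containing $O$. For $n \in \Z$, glue this solid torus by $\tau_m^n s$ to the one in which $\ell$ bounds a disc, and call the result $M_n$. Then $M_0 \cong S^1 \times S^2$ and $M_1 \cong S^3$. If $T_Y$ is the core of the second solid torus labeled by $Y$, we have
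\begin{equation}\label{E:lens}
 \Lyu(M_n,T_Y \sqcup O) \propto \langle \Phi(Y)\theta^n,So \rangle.
\end{equation}

\begin{proposition}\label{P:nonzero}
Suppose $\calC$ is not semisimple. Then $N \neq 0$. Moreover, there are only finitely many $n \in \Z$ such that $\Lyu(M_n,T_Y \sqcup O) = 0$ for all $Y \in \calC$.
\end{proposition}

\begin{proof}
Consider the polynomials $p_\beta(n) := \langle e_\beta\exp(nN),So \rangle$. They satisfy
\[
 \langle e_\beta\theta^n,So \rangle = \omega_\beta(\theta)^n p_\beta(n).
\]
Taking $n = 1$ and $Y = \one$ in \eqref{E:lens} gives $\langle \theta,So \rangle \neq 0$, so $p_\beta(1) \neq 0$ for some $\beta$. Since $e_\beta \in \Phi(\Gr)$, every $n$ for which \eqref{E:lens} vanishes for all $Y$ is a root of this polynomial. This proves the second claim. By Lemma~\ref{L:vanishing}, $n = 0$ is such a root. So $p_\beta$ is not constant, and $N \neq 0$.
\end{proof}

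\section{Factorization of modular group representations}

In this section we show that $N$ and $N^\vee$ generate an action of $\fsl_2$ on $\calH$. We deduce Theorem~\ref{T:torus}, and we obtain the information on $\theta_{Q^* \otimes Q}$ that is needed for separating curves.

\subsection{Triple commutators}

Vafa's theorem is proved by taking determinants in the lantern relation \cite{Va,AM,Et}. The following argument adapts that idea to the unipotent part of the twist.

\begin{lemma}\label{L:triple}
For all $z_1,z_2,z_3 \in \calZ$, we have
\[
 [z_1^\vee,[z_2^\vee,[z_3^\vee,N]]] = 0, \qquad [z_1,[z_2,[z_3,N^\vee]]] = 0.
\]
In particular, $N$ and $N^\vee$ commute with every $e_\beta$ and every $e_\beta^\vee$.
\end{lemma}

\begin{proof}
Fix $a = [P,f] \in \calH$, and let $B$ be the framed pure braid group on four strands, numbered $0,1,2,3$. For $b \in B$, let $F(b) \in \calH$ be the vector given by the closure of $b$ in the solid torus, colored as follows. Strand $0$ is blue, labeled by $P$, and carries the coupon $f$. For $i = 1,2,3$, strand $i$ is red, with the decoration that realizes $z_i^\vee$ in Lemma~\ref{L:torus}(d). We extend $F$ linearly to $\Bbbk[B]$. Coupons slide along their strands, so isotopy invariance gives $F(bb') = F(b'b)$.

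Let $R$ be the image of $\Bbbk[B]$ in the algebra of natural endomorphisms of the functor $(X_0,\dots,X_3) \mapsto X_0 \otimes \dots \otimes X_3$. Such an endomorphism is determined by its component at four copies of a projective generator, so $R$ is finite-dimensional.

We claim that $F$ factors through $R$. Indeed, pair $F(b)$ with any cobordism to $\varnothing$ and evaluate as in (T1), making all cuts away from the braid. If a linear combination of braids vanishes in $R$, the resulting dinatural family is zero. The claim follows by (T2).

By Lemma~\ref{L:log}, the map $\psi(b) := F(\log b_u)$, where $b_u$ is the unipotent part of $b$ in $R$, is therefore a group homomorphism $B \to \calH$.

For $J \subset \{1,2,3\}$, let $t_J \in B$ be the full twist of a disc containing exactly the strands in $J \cup \{0\}$. Put $z_J := \prod_{i \in J} z_i$, and let $J'$ be the complement of $J$ in $\{1,2,3\}$. The closure of $t_J^n$ is built from the core by adding the strands of $J$, twisting the solid torus $n$ times, and then adding the strands of $J'$. Hence
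\[
 F(p(t_J)) = z_{J'}^\vee\, p(\theta)\, z_J^\vee\, a
\]
for every polynomial $p$. Choose $p$ so that it computes the logarithm of the unipotent part of $(t_J,\theta) \in R \times \calZ$. This gives $\psi(t_J) = z_{J'}^\vee N z_J^\vee a$.

The abelianization of $B$ is detected by framings and pairwise linking numbers. For $t_J$, each of these numbers is unaffected by whether $i \in J$, for at least one $i \in \{1,2,3\}$. So $\sum_J (-1)^{|J|} t_J$ is zero in the abelianization, and
\[
 \sum_J (-1)^{|J|} z_{J'}^\vee N z_J^\vee a = 0.
\]
This is the first identity. The second follows by conjugating with $S^{-1}$ and using Lemma~\ref{L:torus}(b). For the last claim, note that $[e,[e,[e,x]]] = [e,x]$ whenever $e$ is idempotent.
\end{proof}

\subsection{The action of \texorpdfstring{$\fsl_2$}{sl2}}

We identify $\Mod(\Sigma_1)$ with $\SL_2(\Z)$ so that
\[
 \tau_m = \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \qquad
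 \tau_\ell = \begin{pmatrix} 1 & 0 \\ -1 & 1 \end{pmatrix}.
\]

\begin{proof}[Proof of Theorem~\ref{T:torus}]
Put $x := N$ and $y := N^\vee$. Conjugation by $S^{\pm1}$ exchanges $x$ and $y$. By Lemma~\ref{L:triple}, both $\theta_s$ and $\theta_s^\vee$ commute with $x$ and $y$. Lemma~\ref{L:torus}(a) then gives
\[
 S^{\pm1} \propto (\theta_s\theta_s^\vee\theta_s)(e^xe^ye^x).
\]
Hence $e^xe^ye^x$ conjugates $x$ to $y$, that is, $e^y x e^{-y} = e^{-x} y e^x$. By Lemma~\ref{L:triple} the expansions of both sides stop at second order:
\[
 x + [y,x] + \tfrac12[y,[y,x]] = y - [x,y] + \tfrac12[x,[x,y]].
\]
We may thus define
\[
 w := x - \tfrac12[x,[x,y]] = y - \tfrac12[y,[y,x]].
\]

We claim that $w = 0$. By Lemma~\ref{L:triple}, the first expression commutes with $\calZ$. Since $\calH = \calZ^*$, this means that $w \in \calZ$. The equality of the two expressions says that $w = w^\vee$. Lemma~\ref{L:torus}(e) with $Y = \one$ now gives
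\[
 \langle w,a \rangle = \langle 1,w^\vee a \rangle = c\langle 1,a \rangle
\]
for all $a \in \calH$, so $w$ is a scalar. It is also the difference of a nilpotent operator and a commutator, so its trace is zero. This proves the claim.

The relations $[x,[x,y]] = 2x$ and $[y,[y,x]] = 2y$ say that $x$, $-y$, $[y,x]$ satisfy the relations of the standard generators $E$, $F$, $H$ of $\fsl_2$. This action integrates to an algebraic representation $\pi$ of $\SL_2(\Bbbk)$ with $\pi(\tau_m) = e^x$ and $\pi(\tau_\ell) = e^y$.

Set $\sigma(f) := \rho_1(f)\pi(f)^{-1}$. If $f$ is a word in $\tau_m$ and $\tau_\ell$, then $\sigma(f)$ is represented by the same word in $\theta_s$ and $\theta_s^\vee$. So $\sigma$ is a projective representation satisfying (1) and (2). The subspace $\Phi(\Gr)$ is preserved by the transpose of $\theta_s$ because of Proposition~\ref{P:blocks}, and by that of $\theta_s^\vee$ because of Lemma~\ref{L:torus}(e). This proves (3). The last statement is the isotypic decomposition of $\pi$, given that $x^d \neq 0$ and $x^{d+1} = 0$.
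\end{proof}

\subsection{The twist on \texorpdfstring{$Q^* \otimes Q$}{Q* x Q}}

\begin{proposition}\label{P:QQ}
The component of $N^d$ at $Q^* \otimes Q$ is non-zero.
\end{proposition}

\begin{proof}
The $\fsl_2$-module $\calH$ is a sum of modules $\mathrm{Sym}^j(\Bbbk^2)$ with $j \leq d$. Therefore
\[
 N^d(N^\vee)^dN^d = \kappa N^d, \qquad \kappa := (-1)^d(d!)^2.
\]
Define $u \in \calZ$ by $\langle u,a \rangle := \langle 1,N^d(N^\vee)^d a \rangle$ for $a \in \calH$. Replacing $a$ by $N^da$ shows that $(u-\kappa)N^d = 0$ in $\calZ$.

Choose a block $\beta$ with $e_\beta N^d \neq 0$. Then $e_\beta(u-\kappa)$ is not invertible in the local algebra $e_\beta\calZ$, so $\langle u,\omega_\beta \rangle = \kappa \neq 0$. In particular, $(N^\vee)^d\omega_\beta \neq 0$. Since $e_\beta$ commutes with $N^\vee$, Proposition~\ref{P:blocks} gives
\[
 e_\beta S^{-1}N^d[Q^* \otimes Q] = e_\beta(N^\vee)^d S^{-1}[Q^* \otimes Q] = c_\beta(N^\vee)^d\omega_\beta \neq 0. \qedhere
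\]
\end{proof}

\section{Kernels in arbitrary genus}

In this section we prove Theorem~\ref{T:main}, so we assume that $\calC$ is not semisimple. The inequality $d \geq 1$ is contained in Proposition~\ref{P:nonzero}. As in \cite[Sec.~5.2]{DGGPR2}, we detect Jordan blocks by acting on suitable graphs in a handlebody.

\subsection{Multitwists}

A \textit{barbell} in a trivalent graph is a subgraph formed by two disjoint embedded cycles and an embedded path, the \textit{bar}, which joins them and meets them only at its ends.

\begin{proof}[Proof of Theorem~\ref{T:main}, parts (1) and (2)]
For $g = 1$, both claims follow from Lemma~\ref{L:torus}(a). Let $g \geq 2$. Extend the given curves to a pants decomposition, with dual trivalent graph $\Gamma$. We view $\Sigma_g$ as the boundary of a handlebody $M$ with spine $\Gamma$, so that the curve $\gamma_e$ dual to an edge $e$ bounds a disc $D_e$. Write the multitwist as $\prod_e \tau_{\gamma_e}^{n_e}$.

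By (T4), the twist $\tau_{\gamma_e}$ is represented by the operator $\Theta_e$ that inserts $\theta$ at $D_e$. For a polynomial $p$, the operator $p(\Theta_e)$ inserts $p(\theta)$. Hence the logarithm $N_e$ of the unipotent part of $\Theta_e$ inserts $N$, and $N_e^{d+1} = 0$. This is the upper bound in (1).

The operators $\Theta_e$ commute, so the unipotent part of the multitwist is $\exp(L)$ with $L := \sum_e n_eN_e$. It remains to show that $L^d \neq 0$.

To see that certain vectors are non-zero, we use the following remark. If $M' \subset M$ is a regular neighborhood of a connected subgraph of $\Gamma$, then $M$ is obtained from $M'$ by attaching $1$-handles. Any embedding of $M'$ in a closed connected $3$-manifold therefore extends to $M$. If a graph $T \subset M'$ has non-zero invariant under such an embedding, then $[T] \neq 0$ in $\V(\Sigma_g)$.

Call the sum of the $n_e$ over a set of edges its \textit{weight}. By Lemma~\ref{L:graph}, one of the following two cases occurs.

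\textit{Some embedded cycle has weight $w \neq 0$.} For $P$ projective and $f \in \End(P)$, let $T_f$ be a framed knot along this cycle, labeled by $P$ and carrying the coupon $f$. Then $L^d[T_f] = w^d[T_{N^df}]$. Since $\mathrm t$ is non-degenerate, we can choose $P$ and $f$ with $\mathrm t(N^df) \neq 0$. Embedding the knot in $S^3$ as a $0$-framed unknot shows that $[T_{N^df}] \neq 0$.

\textit{The bar of some barbell has weight $w \neq 0$.} For $h \in \End(Q^* \otimes Q)$, consider the trace closure in $S^3$ of the coupon $h$. It has two closing arcs, both labeled by $Q$, with opposite orientations. Remove a small ball around a point of each arc. What remains is a cobordism $W_h$ from a sphere with two oppositely oriented $Q$-labeled points to itself.

Since $Q$ is simple, the state space of this sphere is one-dimensional by (T2). So $\V(W_h)$ is a scalar, and putting the two balls back shows that it is non-zero whenever $\mathrm t(h) \neq 0$.

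Now glue the two ends of $W_h$ to each other. This gives a graph $T_h \subset S^1 \times S^2$ in which the two upper legs of the coupon are joined together, and so are the two lower legs. Since $Q$ is projective, (T2) gives
\[
 \Lyu(S^1 \times S^2,T_h) \propto \V(W_h).
\]
We identify a regular neighborhood of $T_h$ with one of the barbell, so that the coupon lies on the bar, two strands run along the bar, and one strand runs around each cycle. By the remark above, $[T_h] \neq 0$ in $\V(\Sigma_g)$ whenever $\mathrm t(h) \neq 0$.

The nilpotent $N$ vanishes on the simple objects $\one$, $Q$, and $Q^*$. So only the edges of the bar contribute to $L[T_h]$, and $L^d[T_h] = w^d[T_{N^dh}]$. By Proposition~\ref{P:QQ}, we can choose $h$ with $\mathrm t(N^dh) \neq 0$.

In both cases $L^d \neq 0$, which gives a Jordan block of size at least $d+1 \geq 2$. In characteristic zero, no non-zero power of such an operator is a scalar.
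\end{proof}

\subsection{Action on homology}

\begin{proof}[Proof of Theorem~\ref{T:main}, part (3)]
Let first $g = 1$ and $f \in \ker\rho_1$. By Theorem~\ref{T:torus}, the operator $\pi(f)$ represents $\sigma(f)^{-1}$, so it commutes with the action of $\fsl_2$. This action is faithful because $d \geq 1$. Hence $f$ is trivial in the adjoint representation, and $f = \pm\id$.

Now let $g \geq 2$. Every normal subgroup of $\mathrm{Sp}_{2g}(\Z)$ is either contained in $\{\pm\id\}$ or of finite index \cite[Ch.~IV]{Ma}. Suppose that the image of $\ker\rho_g$ has finite index.

Stabilize the genus one Heegaard splitting of $M_0$ to genus $g$, away from the curve $m$ and from the graphs $O$ and $T_Y$. For $f \in \Mod(\Sigma_g)$, let $M(f)$ be the manifold obtained by regluing the two handlebodies by $f$. Then $M(\tau_m^n) = M_n$, and whether $\Lyu(M(f),T_Y \sqcup O)$ vanishes depends only on $Y$ and $\rho_g(f)$.

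By our assumption, for infinitely many $n$ there is a mapping class $f_n$ that acts trivially on homology and satisfies $\rho_g(f_n) = \rho_g(\tau_m^n)$. The manifold $M(f_n)$ has the same homology as $M_0 \cong S^1 \times S^2$. Lemma~\ref{L:vanishing} then gives
\[
 \Lyu(M_n,T_Y \sqcup O) \propto \Lyu(M(f_n),T_Y \sqcup O) = 0
\]
for all these $n$ and all $Y$. This contradicts Proposition~\ref{P:nonzero}.
\end{proof}

\section{Kernel elements for the small quantum group}\label{S:quantum}

In this section we prove Theorem~\ref{T:unfaithful}. We first find pure braids that act trivially on all tensor products of modules, and then we place them in a closed surface. The idea of looking for twists along intersecting curves whose images commute is borrowed from work on the Burau representation \cite{LP,Bi}.

\subsection{Pure braids at a third root of unity}

Let $U = \bar U_q\fsl_2$ with $q = e^{2\pi i/3}$, as in \cite[Sec.~5.1]{DGGPR2}. We recall some standard facts. There are three simple modules $\one$, $X$, $Q$, of dimensions $1$, $2$, $3$. They are self-dual, and their twists are roots of unity. The module $Q$ is projective, while $P_\one$ and $P_X$ have dimension $6$. Moreover, $\End(P_\one) \cong \C[h]/(h^2)$ and $X \otimes X \cong \one \oplus Q$. The projective module $Q \otimes Q$ surjects onto $\one$, so counting dimensions gives $Q \otimes Q \cong P_\one \oplus Q$.

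Let $\PB_5$ be the pure braid group on five strands, and let $\sigma_1,\dots,\sigma_4$ be the standard generators of the full braid group. In this section, brackets denote group commutators.

\begin{lemma}\label{L:simple}
For all simple modules $X_1,\dots,X_5$, some non-central element of $\PB_5$ acts trivially on $X_1 \otimes \dots \otimes X_5$.
\end{lemma}

\begin{proof}
Among five simple modules, either one is $\one$, or two are $X$, or four are $Q$. Permuting the factors conjugates the kernel inside the full braid group, so we may assume that these modules come first. If $X_1 = \one$, then $\sigma_1^2$ acts trivially. If $X_1 = X_2 = X$, then some non-zero even power of $\sigma_1$ acts trivially, because $X \otimes X$ is semisimple.

Let $X_1 = \dots = X_4 = Q$. Identify $Q$ with $Q^*$, and let $e \in \End(Q \otimes Q)$ be the evaluation followed by the coevaluation. Then $e \neq 0$, while $e^2 = 0$ because $\one$ is not projective. So $e$ spans the radical of $\End(Q \otimes Q) \cong \C[h]/(h^2) \times \C$.

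The eigenvalues of the braiding on $Q \otimes Q$ are roots of unity. Hence, for some even $k > 0$ and some $c \in \C$, the braid $\sigma_i^k$ acts on $Q^{\otimes 4}$ by $1 + ce_i$ for $i = 1,2,3$. Here $e_i$ denotes $e$ acting on the factors $i$ and $i+1$. These operators satisfy the Temperley--Lieb relations
\[
 e_i^2 = 0, \qquad e_ie_{i\pm1}e_i = e_i, \qquad e_1e_3 = e_3e_1.
\]
In the algebra they generate, the two-sided ideal $I$ generated by $e_1e_3$ is spanned by
\[
 e_1e_3, \qquad e_2e_1e_3, \qquad e_1e_3e_2, \qquad e_2e_1e_3e_2.
\]
The relations show that $e_1 - e_3$ annihilates $I$ from both sides.

Put $a := \sigma_1^k\sigma_3^{-k}$ and $b := \sigma_2^k$, and use the same letters for their images. Modulo $I$, we have $a^{\pm1} \equiv 1 \pm c(e_1-e_3)$, and therefore $e_2a^{\pm1}e_2 \equiv 0$. So both products of $e_2$ with $ae_2a^{-1}$ lie in $I$, and
\[
 [b,aba^{-1}] \in 1 + I.
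\]
On the other hand, $a - 1 = c(e_1-e_3)(1-ce_3)$ annihilates $I$ from both sides. Hence the pure braid
\[
 [a,[b,aba^{-1}]]
\]
acts trivially.

By \cite{CP}, the only relation among $\sigma_1^k$, $\sigma_2^k$, $\sigma_3^k$ is that the first and the last commute. So $a$ and $b$ generate a free group of rank two. Our braid is a non-trivial element of this free group, and hence it is not central.
\end{proof}

\begin{proposition}\label{P:braids}
There is a non-abelian free subgroup of $\PB_5$ that acts trivially on $Y_1 \otimes \dots \otimes Y_5$ for all $U$-modules $Y_1,\dots,Y_5$.
\end{proposition}

\begin{proof}
Let $F \subset \PB_5$ be the kernel of the map that forgets the last strand. It is the fundamental group of a disc with four punctures, based at the fifth point, so it is free of rank four. A pure braid that centralizes $F$ acts trivially on this fundamental group, and is thus a power of the full twist, which is central.

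Let $K$ be the kernel of the action on a tensor product of five simple modules. By Lemma~\ref{L:simple}, we have $K \cap F \supset [K,F] \neq 1$. In a non-abelian free group, a finite intersection of non-trivial normal subgroups is again non-abelian and free. So the intersection $F'$ of all the groups $K \cap F$ is non-abelian and free.

Pure braids act through a homomorphism $\PB_5 \to (U^{\otimes 5})^\times$. The group $F'$ acts trivially on all simple $U^{\otimes 5}$-modules, so it maps into the nilpotent group $1 + \operatorname{rad}(U^{\otimes 5})$. Some term of the lower central series of $F'$ therefore maps to $1$, and this term is non-abelian and free.
\end{proof}

\subsection{From braids to closed surfaces}

\begin{proof}[Proof of Theorem~\ref{T:unfaithful}]
Choose a pants decomposition of $\Sigma_g$, with dual graph $\Gamma$ and handlebody $M$. Since $2g-2 \geq 4$, the graph $\Gamma$ contains a tree with four vertices. This tree determines a six-holed sphere $\Sigma' \subset \Sigma_g$ with essential boundary curves. Together with six discs, $\Sigma'$ bounds a ball in $M$.

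Viewing $\Sigma'$ as a disc with five holes identifies $\Mod(\Sigma')$ with the framed pure braid group $\PB_5 \times \Z^5$. Each $b \in \PB_5$ extends over the ball, and hence over $M$. Its effect on a blue graph is to insert the braid $b$ on the five bundles of strands passing through the five holes. By (T3) and (T4), the free group of Proposition~\ref{P:braids} is thus mapped into $\ker\rho_g$.

The kernel of $\Mod(\Sigma') \to \Mod(\Sigma_g)$ consists of products of boundary twists \cite[Thm.~3.18]{FM}. It is central, so it meets our free group trivially.
\end{proof}

\appendix

\section{Traces of logarithms}

In this appendix, we prove the additivity property used in Lemma~\ref{L:triple}. We write $a_u$ for the unipotent part of an invertible element $a$ of a finite-dimensional algebra.

\begin{lemma}\label{L:log}
Let $R$ be a finite-dimensional $\Bbbk$-algebra, and let $F : R \to W$ be a linear map with $F(ab) = F(ba)$. Then $a \mapsto F(\log a_u)$ is a group homomorphism $R^\times \to W$.
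\end{lemma}

\begin{proof}
By the Wedderburn principal theorem, $R = R_0 \oplus J$, where $J$ is the radical and the subalgebra $R_0$ is a product of matrix algebras. Every $a \in R^\times$ is uniquely of the form $a_0\exp(j)$ with $a_0 \in R_0^\times$ and $j \in J$. Set $\psi(a) := F(j)$. The Baker--Campbell--Hausdorff formula gives
\[
 a_0\exp(j)\,b_0\exp(j') = a_0b_0\exp(b_0^{-1}jb_0 + j' + c)
\]
with $c \in [J,J]$. So $\psi$ is a homomorphism of algebraic groups from $R^\times$ to the vector group $F(R)$. It therefore vanishes on semisimple elements, and $\psi(a) = \psi(a_u)$.

Let $n := \log a_u$, with component $n_0 \in R_0$. The map $t \mapsto \psi(\exp(tn))$ is polynomial and additive, hence linear, and its derivative at $0$ is $F(n-n_0)$. The element $n_0$ is nilpotent, so it is a sum of commutators in $R_0$. Thus $F(n_0) = 0$ and $\psi(a) = F(n)$.
\end{proof}

\section{Weights on trivalent graphs}

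In this appendix, we prove the combinatorial fact used for multitwists. The argument is modeled on the familiar description of vertex cycles of train tracks. Loops and multiple edges are allowed.

\begin{lemma}\label{L:graph}
Let $\Gamma$ be a finite trivalent graph with edge set $E$, and let $n \in \R^E$. If $n$ sums to zero over every embedded cycle and over the bar of every barbell, then $n = 0$.
\end{lemma}

\begin{proof}
A \textit{branch} of a subgraph is a maximal path whose interior vertices are bivalent in that subgraph. The three branches of a theta-shaped subgraph form cycles in pairs, so $n$ sums to zero over each of them. By hypothesis, the same holds for the three branches of a barbell.

Let $C \subset \R^E$ be the cone of those $x$ whose values on the three half-edges at each vertex satisfy the triangle inequalities. It lies in the non-negative orthant and has $(1,\dots,1)$ in its interior, so its extremal rays span $\R^E$. It is thus enough to show that $\sum_e n_ex_e = 0$ when $x$ spans an extremal ray.

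The support $\Gamma'$ of such an $x$ is connected, by extremality. By the triangle inequalities, $\Gamma'$ has no univalent vertices and $x$ is constant along its branches. If $\Gamma'$ is a cycle, we are done.

Otherwise $\Gamma'$ has $2h-2$ trivalent vertices and $3h-3$ branches, for some $h \geq 2$. At each of these vertices the three values of $x$ are positive, so at most one triangle inequality is an equality. Consider the vectors $y$ that are supported on $\Gamma'$, are constant along its branches, and satisfy these same equalities. They form a space of dimension at least $h-1$, and $x \pm \epsilon y \in C$ for small $\epsilon$. Extremality forces $h = 2$. So $\Gamma'$ is theta-shaped or a barbell, and again $\sum_e n_ex_e = 0$.
\end{proof}

\begin{thebibliography}{DGGPR2}

\bibitem[AM]{AM} G.~Anderson, G.~Moore, \textit{Rationality in Conformal Field Theory}, Comm. Math. Phys. \textbf{117} (1988), 441--450.

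\bibitem[BCGP]{BCGP} C.~Blanchet, F.~Costantino, N.~Geer, B.~Patureau-Mirand, \textit{Non-Semisimple TQFTs, Reidemeister Torsion and Kashaev's Invariants}, Adv. Math. \textbf{301} (2016), 1--78.

\bibitem[Bi]{Bi} S.~Bigelow, \textit{The Burau Representation Is Not Faithful for $n=5$}, Geom. Topol. \textbf{3} (1999), 397--404.

\bibitem[CP]{CP} J.~Crisp, L.~Paris, \textit{The Solution to a Conjecture of Tits on the Subgroup Generated by the Squares of the Generators of an Artin Group}, Invent. Math. \textbf{145} (2001), 19--36.

\bibitem[CW]{CW} M.~Cohen, S.~Westreich, \textit{Characters and a Verlinde-Type Formula for Symmetric Hopf Algebras}, J. Algebra \textbf{320} (2008), 4300--4316.

\bibitem[DGGPR1]{DGGPR1} M.~De Renzi, A.~Gainutdinov, N.~Geer, B.~Patureau-Mirand, I.~Runkel, \textit{3-Dimensional TQFTs From Non-Semisimple Modular Categories}, arXiv:1912.02063.

\bibitem[DGGPR2]{DGGPR2} M.~De Renzi, A.~Gainutdinov, N.~Geer, B.~Patureau-Mirand, I.~Runkel, \textit{Mapping Class Group Representations From Non-Semisimple TQFTs}, arXiv:2010.14852.

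\bibitem[DM]{DM} M.~De Renzi, J.~Martel, \textit{Homological Construction of Quantum Representations of Mapping Class Groups}, arXiv:2212.10940.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, \textit{Tensor Categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[Et]{Et} P.~Etingof, \textit{On Vafa's Theorem for Tensor Categories}, Math. Res. Lett. \textbf{9} (2002), 651--657.

\bibitem[FGST]{FGST} B.~Feigin, A.~Gainutdinov, A.~Semikhatov, I.~Tipunin, \textit{Modular Group Representations and Fusion in Logarithmic Conformal Field Theories and in the Quantum Group Center}, Comm. Math. Phys. \textbf{265} (2006), 47--93; arXiv:hep-th/0504093.

\bibitem[FM]{FM} B.~Farb, D.~Margalit, \textit{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem[GR]{GR} A.~Gainutdinov, I.~Runkel, \textit{Projective Objects and the Modified Trace in Factorisable Finite Tensor Categories}, Compos. Math. \textbf{156} (2020), 770--821; arXiv:1703.00150.

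\bibitem[Ke1]{Ke1} T.~Kerler, \textit{Mapping Class Group Actions on Quantum Doubles}, Comm. Math. Phys. \textbf{168} (1995), 353--388.

\bibitem[Ke2]{Ke2} T.~Kerler, \textit{On the Connectivity of Cobordisms and Half-Projective TQFT's}, Comm. Math. Phys. \textbf{198} (1998), 535--590.

\bibitem[LP]{LP} D.~Long, M.~Paton, \textit{The Burau Representation Is Not Faithful for $n \geq 6$}, Topology \textbf{32} (1993), 439--447.

\bibitem[Ly]{Ly} V.~Lyubashenko, \textit{Invariants of 3-Manifolds and Projective Representations of Mapping Class Groups via Quantum Groups at Roots of Unity}, Comm. Math. Phys. \textbf{172} (1995), 467--516.

\bibitem[Ma]{Ma} G.~Margulis, \textit{Discrete Subgroups of Semisimple Lie Groups}, Springer-Verlag, 1991.

\bibitem[MW]{MW} L.~M\"uller, L.~Woike, \textit{The Dehn Twist Action for Quantum Representations of Mapping Class Groups}, arXiv:2311.16020.

\bibitem[Oh]{Oh} T.~Ohtsuki, \textit{Invariants of 3-Manifolds Derived From Universal Invariants of Framed Links}, Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995), 259--273.

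\bibitem[Va]{Va} C.~Vafa, \textit{Toward Classification of Conformal Theories}, Phys. Lett. B \textbf{206} (1988), 421--426.

\end{thebibliography}

\end{document}
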